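\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\Large\bf Nonlinear voter models on slowly rewiring\\[1mm] inhomogeneous random graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a nonlinear voter model each vertex revises its opinion by applying a monotone symmetric rule to a sample of its neighbours. Examples are the $q$-voter model, $2$-choices and majority rules. We study these models on a sparse configuration model whose edges are rewired at an arbitrary positive rate. We show that, from independent opinions with any fixed bias, the initial majority wins and the consensus time is of order $\log N$. We need neither large degrees, nor a large bias, nor a weak nonlinearity, nor fast rewiring. The degrees may follow a power law with any exponent $\tau>2$, and the graph may be subcritical at every instant. The proof uses a dual process of random Boolean functions, for which we show that the influence of every single initial opinion tends to zero.
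\end{abstract}

\section{Introduction}

The voter model is the basic stochastic description of how a network reaches agreement. Each vertex holds one of two opinions and from time to time copies a random neighbour. On the standard sparse random graphs this procedure is slow, and the initial minority wins with a probability that does not vanish as the graph grows. Sood and Redner \cite{SR} predicted how the polynomial consensus time depends on the degree distribution. Fernley and Ortgiese \cite{FO} determined its exponent on subcritical scale-free graphs, where mean-field theory fails. Graphs that change over time were treated by Fernley \cite{Fe} and by Avena et al.\ \cite{ABHHQ}.

The picture is expected to be completely different when voters respond to the local majority more than proportionally, as in the $q$-voter model \cite{CMP}. Mean-field theory then says that any initial majority wins, in logarithmic time. On the complete graph, Mossel \cite{Mo} recently classified all monotone rules. Among the rules that treat the two opinions alike, only plain copying is slow.

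On sparse graphs, the known results of this kind rely on a small or large parameter. For $2$-choices on random $d$-regular graphs, Cooper, Els\"asser and Radzik \cite{CER} need a bias of order $d^{-1/2}$; see \cite{SS} for other rules on expanders. For synchronous majority, Kanoria and Montanari \cite{KM} allow a bias $d^{-\beta}$ on the $d$-regular tree when $d$ is large, and Goel and Sah \cite{GS} treat polynomial degrees. On lattices there is a theory for rules close to the linear one \cite{CDP,ASD}. The difficulty is real. Neighbouring opinions are strongly correlated, and majority rules on sparse graphs can freeze with both opinions present \cite{Ho,Ha}.

In this paper we remove all such parameters for networks that are rewired, however slowly. The graph is the configuration model with the edge dynamics of \cite{ABHHQ}, and its degrees are only assumed to have finite mean. We prove that the mean-field prediction holds for every nonlinear rule, every bias and every positive rewiring rate. When rewiring is slow, a vertex consults the same neighbours many times and they consult it in return. There is then no closed equation for the density of an opinion, and we never estimate its drift.

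Instead we fix all randomness except the initial opinions, so that the opinion of a vertex at time $t$ becomes an odd monotone Boolean function. We show that its largest influence tends to zero, and Friedgut's theorem \cite{Fr} then gives a sharp threshold at density $1/2$. A second argument removes the remaining minority. It rests on the fact that two disjoint sets of variables cannot both control such a function.

The amplification of a bias by monotone functions goes back to Moore and Shannon \cite{MS}. Its link with small influences is due to Kalai \cite{Ka}, and Mossel, Neeman and Tamuz \cite{MNT} used sharp thresholds for opinion dynamics on graphs with many symmetries. Fragmenting trees appear as local limits of rewired graphs in \cite{SOV,ABHHQ}. Our local modification argument is in the spirit of Aizenman and Grimmett \cite{AG}.

\medskip
{\bf Notation.} We write $[N]=\{1,\dots,N\}$. A function $f:\{-1,1\}^n\to\{-1,1\}$ is \emph{odd} if $f(-x)=-f(x)$, \emph{monotone} if it is non-decreasing in each variable, and a \emph{dictator} if it equals one of its variables. A variable is \emph{pivotal} if changing it changes $f$. Under $\p_p$ the variables are independent and equal to $+1$ with probability $p$. The influence $\Inf_y(f)$ is the $\p_{1/2}$-probability that $y$ is pivotal. For monotone $f$ it is a Fourier coefficient, so that
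\begin{equation}\label{parseval}
\sum_y\Inf_y(f)^2\le1 .
\end{equation}
Constants $c,C>0$ may change from line to line and never depend on $N$.

\section{Main results}

We first define the network and then the opinion dynamics.

\begin{definition}\label{def:graph}
Vertex $v\in[N]$ carries $d_v\ge1$ \emph{stubs}, where $\ell=\sum_v d_v$ is even. We assume that the degree of a uniform vertex converges in distribution and in mean to a variable $D$ with $\E D<\infty$. We write $D^*$ for the size-biased version of $D$, and $\pi(v)=d_v/\ell$.

Fix $\kappa>0$. Let $M_0$ be a uniform perfect matching of the stubs. At rate $\kappa/(2\ell)$, each pair of stubs performs a \emph{swap}, in which the two stubs exchange partners (nothing happens if they are matched to each other). The resulting stationary process $(M_t)_{t\ge0}$ is the \emph{rewiring configuration model}.
\end{definition}

Each edge thus lives for a time of mean about $1/\kappa$. The assumptions imply that $\max_v\pi(v)\to0$.

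\begin{definition}\label{def:rule}
Fix $k\ge1$. A \emph{rule} assigns to each degree $d$ the law $Q_d$ of an odd monotone function $\varphi$ of $k+1$ variables together with stubs $a_1,\dots,a_k\in[d]$. This law must be invariant under permutations of $[d]$. In the associated \emph{voter model} $(\sigma_t)_{t\geq0}$ on $\{-1,1\}^N$, each vertex $v$ updates at rate $1$. It draws from $Q_{d_v}$ and adopts the opinion
\[
\psi(x_0,x_1,\dots,x_{d_v})=\varphi(x_0,x_{a_1},\dots,x_{a_k}),
\]
where $x_0$ is its own opinion and $x_a$ is the opinion of its current neighbour through stub $a$.

Let $\alpha_d$ be the $Q_d$-probability that $\psi$ is not a dictator. The rule is \emph{nonlinear} if
\begin{itemize}
\item[(i)] $Q_d(\psi\ne x_0)>0$ for every $d$;
\item[(ii)] $\alpha_{d_*}>0$ for some $d_*$ with $\p(D=d_*)>0$;
\item[(iii)] $\liminf_{d\to\infty}\alpha_d>0$.
\end{itemize}
\end{definition}

\begin{remark}
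\begin{itemize}
\item[(a)] In the $q$-voter model with integer $q\ge2$, a vertex samples $q$ neighbours with replacement and changes its opinion if they all disagree with it. The case $q=2$ is $2$-choices. These rules are nonlinear as soon as $\p(D\ge2)>0$. The $3$-majority rule is nonlinear as soon as $\p(D\ge3)>0$.
\item[(b)] Only the degrees that occur matter. For bounded degrees, condition (iii) is therefore void and a rule may read all neighbours. This covers majority dynamics, and also zero-temperature Glauber dynamics, where ties are broken by a random neighbour.
\item[(c)] For bounded degrees the flip rate $(j/d)^q$ with real $q>1$ is also covered, where $j$ is the number of disagreeing neighbours. To see this, copy a uniform neighbour if at least $J$ neighbours disagree, where $\p(J\le j)=(j/d)^{q-1}$. After a change of time scale one can also include the update rates $d^\theta$ of \cite{FO}.
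\item[(d)] The degrees may have infinite variance, and $M_t$ need not have a giant component.
\end{itemize}
\end{remark}

Let $\tau_{\rm cons}$ be the first time at which all $N$ vertices agree. Our main theorem determines its order and the winning opinion.

\begin{theorem}\label{main}
Consider any nonlinear rule on the rewiring configuration model with any $\kappa>0$. There is a constant $C$ with the following property. If the initial opinions are independent and equal to $+1$ with probability $u\in(\frac12,1)$, then with probability tending to one the consensus is $+1$ and
\[
\tfrac12\log N\le\tau_{\rm cons}\le C\log N .
\]
\end{theorem}

The constant $C$ does not depend on $u$. Our second theorem shows that a small minority disappears even when it is placed by an adversary who sees the graph. Let $S_t$ be the set of vertices with opinion $-1$ at time $t$.

\begin{theorem}\label{stable}
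In the same setting there are $\varepsilon_0>0$ and $C$ such that, for any initial set $S_0$, which may depend on $M_0$,
\[
\p\big(S_{C\log N}=\emptyset\big)\ge1-\frac{\E\,\pi(S_0)}{\varepsilon_0}-o(1).
\]
\end{theorem}

\begin{remark}[Nonlinearity and rewiring are both needed]
If every update is a dictator, then each opinion is a copy of one initial opinion, chosen independently of the initial values. Hence $+1$ wins with probability at most $u$. If $\kappa=0$, Theorem~\ref{main} fails for majority dynamics on the random cubic graph. With probability bounded away from zero, that graph contains a unanimous triangle of each opinion, and such a triangle never changes.
\end{remark}

\begin{remark}[What is not proved]
We do not treat the balanced start $u=\frac12$. Our constants degenerate as $\kappa\to0$, so the results say nothing about static graphs. In particular, we leave open whether any majority wins for every $q>1$ on static random regular graphs.
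\end{remark}

Section~\ref{sec:dual} introduces the dual process and proves the two estimates on which everything rests. Section~\ref{sec:structure} compares the dual with the exploration of the finite graph. The theorems are proved in Section~\ref{sec:voter}.

\section{Duality and bounds on influences}\label{sec:dual}

The dual describes the backward history of one opinion in the limit $N\to\infty$. Throughout, the rule is nonlinear.

\begin{definition}
The \emph{dual} is a Markov process of finite forests. Each vertex has a degree and that many stubs. The edges of the forest, called \emph{links}, join pairs of stubs. At time $r=0$ there is one vertex $v_0$, whose degree is distributed as $D^*$.
\begin{itemize}
\item Each link is deleted at rate $\kappa$. Vertices are never removed.
\item Each vertex $v$ updates at rate $1$ by drawing $(\varphi,a_1,\dots,a_k)$. To every sampled stub that is not in a link we attach a new vertex, through a uniformly chosen stub of that vertex. New vertices have independent $D^*$ degrees.
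\end{itemize}
We also record an odd monotone function $F_r$ with one variable for each vertex. Initially $F_0=x_{v_0}$. At an update of $v$ we substitute $\varphi(x_v,x_{w_1},\dots,x_{w_k})$ for $x_v$, where $w_j$ is the vertex linked to $a_j$.
\end{definition}

The components of the forest are called \emph{clusters}, and a cluster with one vertex is a \emph{singleton}. The \emph{descendants} of a cluster are its vertices and, recursively, the vertices that they create later. Given the state at time $r$, the clusters evolve independently, and
\begin{equation}\label{compose}
F_t=F_r\big((G_v)_v\big)\qquad\text{for }t\ge r.
\end{equation}
Here $G_v$ is an odd monotone function of the descendants of the cluster of $v$. In particular, under $\p_{1/2}$ the functions $G_v$ of distinct singletons are independent fair signs.

Let $Y_r$ be the size at time $r$ of the branching process in which each individual has $k$ children at rate $1$. It has mean $e^{kr}$ and finite moments of all orders. Call the set consisting of a vertex and all vertices created from it its \emph{family}. Whatever the degrees, the families of the initial vertices are dominated by independent copies of this branching process.

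\begin{lemma}\label{le:growth}
Start from a cluster with $m$ vertices of arbitrary degrees. Let $\cC$ be the set of clusters at time $L$ that contain an initial vertex. There is a constant $A\geq1$, independent of $L$, such that
\[
\E\sum_{c\in\cC}|c|^2\le A\big(m+e^{-\kappa L}m^2\big),\qquad
\E\Big(\sum_{c\in\cC}|c|^2\Big)^2\le Am^4 .
\]
Every other cluster lies within one family.
\end{lemma}

\begin{proof}
Let $H_v$ count the members of the family of $v$ that are connected to $v$ at time $L$. An update at time $r$ creates a link that survives until $L$ with probability at most $ke^{-\kappa(L-r)}$. The integral of this rate is at most $k/\kappa$. After a time change, the $H_v$ are therefore dominated by independent copies of $Y_{k/\kappa}$, which are also independent of the initial links.

Two distinct initial vertices are still connected at time $L$ with probability at most $e^{-\kappa L}$. Summing $H_vH_w$ over connected pairs gives the first bound. The second follows from $\sum_{c\in\cC}|c|^2\le(\sum_vH_v)^2$. Different families are joined only by initial links, which gives the last claim.
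\end{proof}

An update is \emph{clean} if it is made by a singleton, its function $\psi$ is not a dictator, and all links that it creates are deleted before any vertex involved updates again. We say that a clean update occurs in a time interval if it is also completed in that interval.

A singleton $v$ is \emph{reset} in a time interval if its descendants do one of the following, and nothing else.
\begin{itemize}
\item The vertex $v$ makes a clean update.
\item The vertex $v$ copies a new neighbour, all links are deleted, and that neighbour makes a clean update.
\end{itemize}
In both cases $x_v$ is replaced by a function of distinct singletons that is not a dictator.

\begin{lemma}\label{le:reset}
For $\eta>0$, the probability that a singleton is reset within time $\eta$ is bounded below uniformly in its degree. If its degree $d$ is in the support of $D^*$, then with positive probability the resulting function also depends on a new vertex of degree $d$.
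\end{lemma}

\begin{proof}
By (iii), the positive values of $\alpha_d$ are bounded away from zero, and $\alpha_d=0$ for only finitely many $d$. For these $d$, condition (i) shows that the vertex copies a neighbour with positive probability. That neighbour has degree $d_*$ with positive probability. The remaining requirements concern boundedly many exponential clocks. Finally, an odd monotone function that is not a dictator depends on some neighbour, whose degree is an independent copy of $D^*$.
\end{proof}

\subsection{Bounds on decisive clusters}

A cluster $c$ is \emph{decisive} at time $r$ if $F_r=-1$ when the variables in $c$ are $-1$ and all others are $+1$. By oddness, $F_r=+1$ when the variables in $c$ are $+1$ and all others are $-1$. Monotonicity then shows that \emph{at most one cluster is decisive}. By \eqref{compose}, a decisive cluster descends from a decisive cluster at every earlier time.

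\begin{proposition}\label{prop:decisive}
There are $L,C$ and $\varrho<1$ with the following property. Let $Z_n$ be the size of the decisive cluster at time $nL$, with $Z_n=0$ if there is none. Then, from any initial state,
\[
\E Z_n^2\le C\varrho^nZ_0^2 .
\]
\end{proposition}

\begin{proof}
Choose $L$ such that $Ae^{-\kappa L}\le\frac18$. If $Z_0=m$, Lemma~\ref{le:growth} gives $\E Z_1^2\le m^2/8+Bm$, where $B=A+\E Y_L^2$. This is at most $m^2/4$ when $m>8B$.

For $1\le m\le8B$ it is at most a constant $B'$. In this case, with probability at least some $c_0>0$, all links of the decisive cluster are deleted before any of its vertices updates, and each of its vertices is then reset before time $L$. An odd monotone function that is not a dictator equals $+1$ when only one variable is $-1$. So on this event $Z_1=0$.

Put $W_n=Z_n^2+(2B'/c_0)\mathbf 1\{Z_n>0\}$. The two cases give $\E W_1\le\varrho W_0$ for some $\varrho<1$, and we iterate.
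\end{proof}

Let $v_1,v_2,\dots$ be the new vertices in order of creation, and let $r_i$ be the creation time of $v_i$, with $r_0=0$. Let $A_i$ be the event that $v_i$ descends from a decisive cluster at time $L\lfloor r_i/L\rfloor$. Write $\p^{i,d}$ for the law of the dual in which $v_i$ is given degree $d$.

\begin{lemma}\label{le:sums}
For all $n\ge0$,
\[
\sum_{i\geq0}\p(A_i,\,r_i\ge nL)\le C\varrho^n,\qquad
\sum_{i\geq0}\sup_d\p^{i,d}(A_i,\,r_i<nL,\,Z_n>0)\le C\varrho^{n/2}.
\]
\end{lemma}

\begin{proof}
The terms $i=0$ are covered by Proposition~\ref{prop:decisive}. Let $N_j$ be the number of descendants at time $(j+1)L$ of the decisive cluster at time $jL$. Then $\E N_j^2\le C\,\E Z_j^2\le C\varrho^j$. Summing $\E N_j$ over $j\ge n$ gives the first bound.

For the second bound, suppose that $A_i$ holds and $r_i\in[jL,(j+1)L)$ with $j<n$. Let $m_i$ be the number of descendants of that decisive cluster just after time $r_i$. The law of $(A_i,r_i,m_i)$ does not depend on $d$. Given the state at time $r_i$, the mean of $Z_{j+1}$ is at most $e^{kL}m_i$. Since $\min(1,z)\le\sqrt z$, Proposition~\ref{prop:decisive} bounds the conditional probability of $Z_n>0$ by $Cm_i\varrho^{(n-j)/2}$.

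The sum of $m_i$ over these $i$ is at most $N_j^2$. The total is therefore at most $C\sum_{j<n}\varrho^{j+(n-j)/2}\le C\varrho^{n/2}$.
\end{proof}

\subsection{Bounds on influences}

The aim of this section is the following result.

\begin{proposition}\label{prop:influence}
As $t\to\infty$ we have $\E\sum_y\Inf_y(F_t)^3\to0$. Consequently, for every $u>\frac12$,
\[
\theta_t(u):=\E\big[\p_u(F_t=-1)\big]\to0 .
\]
\end{proposition}

For a vertex $y$ present at time $t$, let $n(y)$ be the number of clean updates in $[0,t]$ made by singletons from which $y$ descends. If $y$ is pivotal for $F_t$, then at each of these updates the input from which $y$ descends is pivotal for $\psi$. As $\psi$ is not a dictator and the other inputs are independent fair signs, this has probability at most $\rho=1-2^{-k}$. For different updates these events depend on disjoint sets of variables. Hence $\Inf_y(F_t)\le\rho^{n(y)}$, and \eqref{parseval} gives
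\begin{equation}\label{attenuate}
\sum_y n(y)\Inf_y(F_t)^3\le\max_n n\rho^n\le2^k .
\end{equation}

This alone does not prove the proposition. There are exponentially many vertices $y$, and when $\kappa$ is small we cannot expect all of them to have large $n(y)$. We show instead that every history offers many places at which a clean update could be inserted.

Fix parameters $h,n_0,K$ and $\eta\le h$. A cluster is \emph{small} if it has at most $n_0$ vertices, all of degree at most $K$. A cluster at time $jh$ is \emph{quiet} if it has no update and loses no link during $[jh,jh+\eta]$. A \emph{lineage} is a sequence of clusters $c_j$ at times $jh$, each descending from the previous one. Its $j$th step is \emph{productive} if at least one of the following holds:
\begin{itemize}
\item $c_j$ is small and quiet;
\item $c_{j+1}$ descends from a singleton that makes a clean update in $[jh,(j+1)h]$.
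\end{itemize}

\begin{lemma}\label{le:productive}
The parameters can be chosen so that almost surely every infinite lineage has infinitely many productive steps.
\end{lemma}

\begin{proof}
Put $V(c)=\varepsilon$ if $c$ is small and $V(c)=|c|^2$ otherwise, where $\varepsilon=e^{-kh}/16$. We show that
\begin{equation}\label{lyap}
\E\sum_{c'}V(c')\le\tfrac12V(c),
\end{equation}
where the sum runs over the clusters reached from $c$ by an unproductive step. By iteration, the unproductive lineages starting from any given cluster then die out almost surely. There are countably many starting clusters, so the lemma follows.

Let $m_0=\lceil16A\rceil$. Consider a vertex $v$ in a cluster with fewer than $m_0$ vertices. The number of links at $v$ grows by at most $k$ at rate $1$, and each link is deleted at rate $\kappa$. It is thus dominated by a positive recurrent chain. Whenever it is zero, the next update of $v$ is clean with probability at least $c\,\alpha_d$, where $d$ is the degree of $v$. By (iii), the probability that $v$ makes no clean update in $[0,h]$ tends to zero as $h\to\infty$, uniformly over large $d$.

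We first choose $h$ large, with $Ae^{-\kappa h}\le\frac1{16}$. We then choose $n_0\ge m_0$ and $K$ large, and finally $\eta$ small.

Suppose that $c$ is not small and has $m$ vertices. There are three kinds of terms in \eqref{lyap}.

\emph{Small clusters.} These contribute at most $\varepsilon e^{kh}m=m/16$.

\emph{Clusters that are not small and contain no initial vertex.} Such a cluster lies in a family that has more than $n_0$ members or contains a new vertex of degree above $K$. By dominated convergence, these clusters contribute at most $m/16$ once $n_0$ and $K$ are large.

\emph{Clusters that are not small and contain an initial vertex.} If $m\ge m_0$, they contribute at most $m^2/8$ by Lemma~\ref{le:growth}. If $m<m_0$, such a cluster is reached by an unproductive step only if one of the following occurs:
\begin{itemize}
\item $c$ has more than $n_0$ descendants at time $h$;
\item some new vertex has degree above $K$;
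\item some initial vertex of degree above $K$ makes no clean update.
\end{itemize}
Our choices make this event as unlikely as we wish. By Cauchy--Schwarz and the second bound of Lemma~\ref{le:growth}, the contribution is then at most $1/8$.

Together the three kinds contribute at most $m^2/4$. Finally, if $c$ is small, an unproductive step requires that $c$ is not quiet. This has probability at most $n_0(1+\kappa)\eta$, so \eqref{lyap} follows from Cauchy--Schwarz when $\eta$ is small.
\end{proof}

We fix such parameters. Let $s(y)$ be the number of $j$ with $(j+1)h\le t$ such that $y$ descends from a small quiet cluster at time $jh$.

\begin{lemma}\label{le:surgery}
There is a constant $C$ such that, for all $t$,
\[
\E\sum_ys(y)\Inf_y(F_t)^3\le C\,\E\sum_yn(y)\Inf_y(F_t)^3 .
\]
\end{lemma}

\begin{proof}
Fix $r=jh$ and a small cluster $c$ at time $r$. Condition on the dual up to time $r$ and on the later evolution of all other clusters. For $v\in c$, let $b_v$ be the probability that $x_v$ is pivotal for $F_r$ under the following law. The other variables in $c$ are independent fair signs, and the variables outside $c$ are given by \eqref{compose} under $\p_{1/2}$. The numbers $b_v$ are determined by the conditioning.

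Let $\Lambda(d)$ be the mean of $\sum_y\Inf_y(F_{t-r-\eta})^3$ for the dual started from a singleton of degree $d$. We compare two possible evolutions of $c$ during $[r,r+\eta]$.

\emph{The cluster is quiet.} Let $y$ descend from $c$ and be pivotal for $F_t$. Change the values $(G_v)_{v\in c}$ one at a time, from those with $x_y=-1$ to those with $x_y=+1$. We find $v\in c$ such that $y$ is pivotal for $G_v$, and $x_v$ is pivotal for $F_r$ for some assignment of the other variables in $c$. The first event depends only on the descendants of $c$, and the second only on the remaining variables. Thus
\[
\Inf_y(F_t)\le2^{n_0}\sum_{v\in c}b_v\Inf_y(G_v).
\]

We claim that $\E[\sum_y\Inf_y(G_v)^3\mid c\text{ quiet}]\le C\Lambda(d_v)$. The dual can be generated by giving every stub, in advance, a sequence of neighbours with independent $D^*$ degrees. These occupy the successive intervals of a Poisson process of rate $\kappa$, and their own stubs are treated in the same way. The function $G_v$ does not depend on the order in which this structure is revealed. Starting from $c$ therefore amounts to starting from $v$ alone and conditioning on the degrees of at most $n_0$ vertices present at the start. These degrees are at most $K$ and lie in the support of $D^*$. The conditioning thus has probability bounded below, which proves the claim.

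Summing over the descendants $y$ of $c$, we obtain
\begin{equation}\label{upper}
\E\Big[\mathbf 1\{c\text{ quiet}\}\sum_y\Inf_y(F_t)^3\Big]\le C\sum_{v\in c}b_v^3\Lambda(d_v).
\end{equation}

\emph{One vertex is reset.} Fix $v\in c$. By Lemma~\ref{le:reset}, with probability bounded below, the following and nothing else happens to the descendants of $c$ during $[r,r+\eta]$. All links of $c$ are deleted, and then $v$ is reset by a function $\psi$ that depends on a new vertex $w$ of degree $d_v$.

At time $r+\eta$ all descendants of $c$ are then singletons. For $y$ descending from $w$, independence gives
\[
\Inf_y(F_t)=b_v\Inf_w(\psi)\Inf_y(G_w)\ge2^{-k}b_v\Inf_y(G_w).
\]
Let $n_j(y)$ count the clean updates in $[r,r+\eta]$ that contribute to $n(y)$. Summing again over the descendants of $c$,
\begin{equation}\label{lower}
\E\sum_yn_j(y)\Inf_y(F_t)^3\ge C^{-1}b_v^3\Lambda(d_v).
\end{equation}

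Combine \eqref{upper} and \eqref{lower}, and sum over $c$ and $j$. Since $\sum_jn_j(y)\le n(y)$, this proves the lemma.
\end{proof}

The last ingredient is a version of the principle of \cite{Ka} that small influences imply a sharp threshold.

\begin{lemma}\label{le:friedgut}
For $u\in(\frac12,1)$ and $\varepsilon>0$ there is $\delta>0$ such that every odd monotone $f$ with $\p_u(f=-1)\ge\varepsilon$ has a variable of influence at least $\delta$.
\end{lemma}

\begin{proof}
By Russo's formula, there is $p\in[\frac12,u]$ at which the expected number of pivotal variables is at most $1/(2u-1)$. Friedgut's theorem \cite{Fr} states that such a function agrees, outside an event of $\p_p$-probability $\varepsilon/5$, with a function of a set $J$ of variables. The size of $J$ is bounded in terms of $u$ and $\varepsilon$.

Since $\p_p(f=-1)\ge\varepsilon$, some assignment $z$ satisfies $\p_p(f=-1\mid x_J=z)\ge\frac34$. By monotonicity the same bound holds under $\p_{1/2}$. But $\p_{1/2}(f=-1)=\frac12$, so another assignment gives a conditional probability of at most $\frac12$. Passing from one to the other coordinate by coordinate, we find $y\in J$ with $\Inf_y(f)\ge2^{-|J|}/(4|J|)$.
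\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:influence}]
Fix $m$. By Lemma~\ref{le:productive} and K\"onig's lemma, with probability tending to one as $t\to\infty$, every lineage has made $2m$ productive steps by time $t$. On this event every $y$ has $n(y)\ge m$ or $s(y)\ge m$. Therefore \eqref{parseval}, \eqref{attenuate} and Lemma~\ref{le:surgery} give
\[
\limsup_{t\to\infty}\E\sum_y\Inf_y(F_t)^3\le\rho^m+\frac Cm .
\]
Letting $m\to\infty$ proves the first claim. The second follows from Lemma~\ref{le:friedgut}.
\end{proof}

\section{Structural results for the rewiring graph}\label{sec:structure}

In this section we fix a time $T$, the initial matching $M=M_0$ and the initial set $S=S_0$. We explore the history of $\sigma_T(o)$, where $o$ has law $\pi$. The set $S$ may be very small, and it may sit in an atypical part of $M$. We therefore need error bounds that are proportional to $\pi(S)$.

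Let $\cG$ be the multigraph on $[N]$ with one \emph{$M$-edge} for each pair in $M$ and one edge for each swap in $[0,T]$. To find the partner of a stub $a$ at time $s$, follow $a$ backwards in time and jump across every swap that is met. At time $0$ cross the $M$-edge, and then follow the other stub forwards to time $s$ in the same way. We call this a \emph{query}, and the resulting path in $\cG$ its \emph{thread}.

The two forward trajectories issuing from an $M$-edge form a \emph{line}. A thread is thus the part of a line before time $s$. A stub is \emph{stale} at time $s$ if it has had no swap in $[0,s]$. The link found by a query is \emph{old} if its thread contains no swap, and \emph{young} otherwise.

The \emph{exploration} starts from $o$ at time $T$ and runs backwards in time. Whenever an explored vertex updates, we query its sampled stubs and add the vertices found. We carry this out in the universal cover of $\cG$. Every vertex of the cover has a \emph{label} in $[N]$ and uses the updates of its label. The threads trace out a subtree of the cover, and we denote its image in $\cG$ by $\Gamma$. An \emph{$M$-component} of either graph is a component that remains after deleting the swaps.

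\begin{lemma}\label{le:tree}
In the cover, the following hold.
\begin{itemize}
\item[(a)] The first thread on a line meets the previously traced tree only in its starting vertex. In particular, a traced but unexplored vertex lies on only one traced line.
\item[(b)] Every query either follows a link that has already been found or finds an unexplored vertex.
\item[(c)] In each $M$-component of the traced tree, every explored vertex except the first is found through an old link.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction over the queries. A thread does not backtrack and the cover is a tree, so it suffices to show that the first edge of the thread is new. Let the query be made at time $s$, at a stub $a$ of a vertex $v$. If the first edge is an $M$-edge, it lies on no other line.

Otherwise it is a swap at some time $b<s$. The only other line through this swap occupies $a$ just before time $b$. Suppose that the swap had been traced on that line. Then $v$ was an interior vertex of the first thread on it. By induction, $v$ can be found only by a query on that line, and hence only at a time before $b$. This contradicts the fact that $v$ is explored at time $s$.

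(b) For a first query on a line this follows from (a). Suppose that a later query finds an explored vertex. Of the two stubs now at the ends of the line, consider the one whose vertex was explored last. By (a), it was found along this line. The other stub occupied its end at that moment, because it does so now and did so when it first appeared on a thread as the start or the answer of a query. So this link has already been found.

(c) Suppose that a traced $M$-edge has one explored and one unexplored endpoint. Its stub at the explored endpoint was stale when it was queried or found, and it is stale at all earlier times. The other endpoint can therefore be found only through an old link.

Now let $z$ be found in an $M$-component that contains an explored vertex. The $M$-path from $z$ to that vertex has already been traced, since the traced tree is connected. By (a), an unexplored vertex lies on at most one traced $M$-edge. So the vertex after $z$ on this path is explored, and $z$ is found through an old link.
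\end{proof}

By part (b), the exploration is a process of forests like the dual, with $r=T-s$. It computes $\sigma_T(o)$ from the initial opinions of the labels. We number its vertices $v_0,v_1,\dots$ as before.

In the \emph{ideal} exploration, all vertices of the cover have independent $D^*$ degrees and independent updates, and swaps occur at rate $\kappa/2$ per stub. By part (a), the swaps along the two trajectories of a new line are independent Poisson processes. Each link therefore disappears at rate $\kappa$ in backward time. Hence the ideal exploration is the dual. Moreover, given the dual up to time $T-s$, a stub that is found at time $s$ is stale with probability $e^{-\kappa s/2}$.

On the finite graph, a swap that is met for the first time joins the current stub to an independent uniform stub, which we call a \emph{draw}. Only draws that land on an already traced stub may have to be discarded. Each query meets at most a Poisson$(\kappa T)$ number of new swaps. The number of explored labels is dominated by $Y_T$. Each update of a label multiplies the size of the exploration by at most $k+1$. So the sizes of the exploration and of $\Gamma$ are tight, uniformly in $N$ and $M$.

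The configuration model converges locally in probability \cite[Theorem 4.1]{vdH}. Hence there are sets $\cM_N$ of \emph{typical} matchings, with $\p(M_0\in\cM_N)\to1$, that have the following property. Uniformly over $M\in\cM_N$, each ball of fixed radius around a uniform stub converges in law to the corresponding ball in the tree with independent $D^*$ degrees. We use the following consequence.
\begin{itemize}
\item[$(*)$] Given $R$ and $\delta>0$, there is $\varepsilon>0$ such that the following holds for large $N$. If $M$ is typical and $\pi(V)\le\varepsilon$, then with probability at least $1-\delta$ the $R$-ball around a uniform stub is a tree that avoids $V$.
\end{itemize}
Indeed, for $B$ large the ball is a tree with at most $B$ stubs, except with probability $\delta/2$. At most $C(B,R)\,\ell\pi(V)$ such balls meet $V$. Note that $(*)$ applies to every set $V$ of bounded size.

We call the exploration \emph{$R$-regular} if it has at most $R$ vertices, $\Gamma$ has at most $R$ edges, and a single $M$-component of $\Gamma$ contains all its cycles and all its vertices in $S$. A vertex is \emph{fresh} if it is the root, or if it is found through a young link at a stub that is one of the first $R$ draws or the $M$-partner of one. We call that stub its \emph{entry stub}. We can now state the three results needed in Section~\ref{sec:voter}.

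\begin{proposition}\label{prop:regular}
For all $M$ and $S$ we have $\p(\sigma_T(o)=-1)\le e^{kT}\pi(S)$. Moreover, given $\delta>0$, there are $R$ and $\varepsilon>0$ such that, for large $N$, typical $M$ and $\pi(S)\le\varepsilon$,
\[
\p\big(\sigma_T(o)=-1,\text{ the exploration is not $R$-regular}\big)\le\delta\,\pi(S).
\]
\end{proposition}

\begin{lemma}\label{le:source}
If the exploration is $R$-regular and $\sigma_T(o)=-1$, then there is a fresh vertex $v_i$ such that every explored vertex with label in $S$ is $v_i$ or is reached from $v_i$ through old links.
\end{lemma}

\begin{lemma}\label{le:coupling}
The following hold uniformly over typical $M$.
\begin{itemize}
\item[(a)] The exploration can be coupled with the ideal one so that they agree and all labels are distinct, with probability $1-o(1)$.
\item[(b)] Fix $i$ and $R$. Stop the exploration at a stopping time $\zeta$ that comes, in backward time, no later than the moment at which $v_i$ is found at a stale stub or queries one. Let $E$ be an event of the stopped exploration that does not refer to labels, on which at most $R$ edges are traced. Then, uniformly in $E$ and $w\in[N]$,
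\[
\p(v_i\text{ is fresh with label }w,\ E)\le\pi(w)\big(\p^{i,d_w}(E)+o(1)\big).
\]
Outside a part of this event of probability $o(1)\pi(w)$, no stub within $M$-distance $R$ of $w$ has been traced, except for stubs of $w$ and the $M$-partner of the entry stub.
\end{itemize}
\end{lemma}

\subsection{Proofs of the structural results}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
A \emph{backward path} starts from $o$ at time $T$. At each update of its current vertex it either stays or moves through one of the $k$ sampled stubs. If $\sigma_T(o)=-1$, then some backward path ends in $S$.

Each sampled stub is uniform, and simple random walk on any matching is reversible with respect to $\pi$. We apply the Mecke formula \cite[Theorem 4.4]{LP} to the updates used by the path, and then reverse the path. For any event $E$ this gives
\begin{equation}\label{palm}
\E\big[\#\{\text{backward paths ending in }S\}\,\mathbf 1_E\big]=e^{kT}\sum_{v\in S}\pi(v)\,\p^*_v(E).
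\end{equation}
Under $\p_v^*$ the swaps have their usual law, and a simple random walk of rate $k$ runs forwards from $v$ on the evolving graph. Its position at time $T$ is $o$. At each jump, an extra update is inserted at the arrival vertex, with one sampled stub conditioned to be the arrival stub. Taking $E$ to be the whole space gives the first claim.

For the second claim, work under $\p_v^*$. First trace the threads of the jumps of the walk, and then run the exploration. The number of inserted updates is Poisson$(kT)$, so the sizes are again tight. Choose $R$ such that the exploration has at most $R$ vertices and at most $R$ edges are traced in total, except with probability $\delta e^{-kT}/2$.

By $(*)$, if $\varepsilon$ is small and $N$ is large, the following holds except with probability $\delta e^{-kT}/2$. For each of the first $R$ draws, the $2R$-ball around it is a tree that avoids $S$ and all earlier draws. As $v\in S$, every traced swap then leads to a new $M$-component, which is a tree and avoids $S$. All cycles and all vertices of $S$ thus lie in the $M$-component of $v$. This property passes to the connected subgraph $\Gamma$, and \eqref{palm} completes the proof.
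\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:source}]
Let $H$ be the distinguished $M$-component of $\Gamma$. The rest of $\Gamma$ consists of trees attached to $H$, so the preimage of $H$ in the universal cover of $\Gamma$ is connected. Its intersection with the traced tree is therefore a single $M$-component $\tilde H$. It contains all explored vertices with label in $S$, and there is at least one of these.

Let $v_i$ be the first explored vertex of $\tilde H$. By Lemma~\ref{le:tree}(c), all others are reached from $v_i$ through old links. Suppose that $v_i$ is not the root. Then it is found through a young link, and $\tilde H$ is first reached across a swap that is a draw. By Lemma~\ref{le:tree}(a), until $v_i$ is found, $\tilde H$ contains only the vertex of this draw and possibly that of its $M$-partner. Hence $v_i$ is fresh.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:coupling}]
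(a) By tightness, we may assume that at most $R$ edges are traced. The $2R$-balls around $o$ and around the first $R$ draws can be coupled with independent balls of the limiting tree. By $(*)$, they are pairwise disjoint with probability $1-o(1)$. On this event the two explorations agree.

(b) Let $i\ge1$. Fix $m\le R$, and fix whether the entry stub is the $m$th draw or its $M$-partner. In either case the designated stub is uniform, so it belongs to $w$ with probability $\pi(w)$. Condition on the value of this stub.

The root and the other draws remain independent. With probability $1-o(1)$, their balls can be coupled as in (a) and lie at distance more than $2R+1$ from $w$. Up to time $\zeta$, no $M$-edge at $w$ is crossed, except possibly the one at the entry stub. If that edge is crossed, the entry stub is stale and we stop as soon as $v_i$ is found. So the stopped exploration sees nothing of the neighbourhood of $w$ but the degree $d_w$.

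The stopped exploration therefore agrees with the ideal one in which the designated vertex has degree $d_w$. In the ideal exploration, the events that $v_i$ is the designated vertex are disjoint for the $2R$ choices. Summing over these choices gives both claims. For $i=0$ we condition on $o=w$ instead.
\end{proof}

\section{Voter models}\label{sec:voter}

We now prove the two theorems. Section~\ref{ssec:small} treats small minorities and Section~\ref{ssec:product} treats independent initial opinions.

\subsection{Consensus time from a small minority}\label{ssec:small}

\begin{proposition}\label{prop:contract}
There are $T$ and $\varepsilon_0\in(0,1)$ such that, for large $N$, every typical $M$ and every $S$ with $\pi(S)\le\varepsilon_0$,
\[
\E\big[\pi(S_T)\mid M_0=M,\ S_0=S\big]\le\tfrac12\pi(S).
\]
\end{proposition}

\begin{proof}
Let $T=2nL$, with $n$ to be chosen, and put $x=\pi(S)$. The left-hand side equals $\p(\sigma_T(o)=-1)$. Take $R$ and $\varepsilon_0$ from Proposition~\ref{prop:regular} with $\delta=\frac18$. It remains to consider $R$-regular explorations with $\sigma_T(o)=-1$.

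Let $v_i$ be the vertex given by Lemma~\ref{le:source}, let $w$ be its label, and let $e=T-r_i$ be the time at which it is found. A cluster none of whose descendants has its label in $S$ carries only the opinion $+1$. Since $\sigma_T(o)=-1$, the event $A_i$ holds. For the same reason, the cluster of $v_i$ is decisive until $v_i$ first queries a stale stub.

Projecting the old links to $\cG$ and erasing loops, we also obtain an \emph{old path} from $w$ to $S$. This is a self-avoiding path in $M$ with at most $R$ steps, possibly none. Its steps are taken at decreasing times. At each of these times the current vertex updates and samples the stub used by the path, and that stub is stale.

We first bound the expected number of old paths that start after the exploration has been stopped as in Lemma~\ref{le:coupling}(b). Let $P$ be the kernel of simple random walk on $M$. The updates that have not yet been reached are independent of what has been revealed. Ignoring staleness, the expected number is thus at most
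\[
g^+(w)=\sum_{j\ge0}\frac{(kT)^j}{j!}P^j\mathbf 1_S(w).
\]
Outside the exceptional event of Lemma~\ref{le:coupling}(b), the stubs used after the first step have not been traced. Indeed, the $M$-partner of the entry stub leads back to $w$ and cannot be used. Counting only swaps with stubs that are untraced and not on the path, such stubs are stale at times $s_1,s_2,\dots$ with probability at most $\prod_je^{-\kappa s_j/3}$. The bound then improves to
\[
g(w)=\mathbf 1_S(w)+kT\sum_{j\ge0}\frac{(3k/\kappa)^j}{j!}P^{j+1}\mathbf 1_S(w).
\]
Since $\pi$ is invariant for $P$,
\begin{equation}\label{mass}
\sum_w\pi(w)g^+(w)=e^{kT}x,\qquad\sum_w\pi(w)g(w)\le\big(1+kTe^{3k/\kappa}\big)x .
\end{equation}

We distinguish three cases. In each of them, Lemma~\ref{le:coupling}(b) bounds the probability for given $i$ and $w$ by $\pi(w)\big(p_i\,g(w)+o(1)g^+(w)\big)$, with $p_i$ as follows.

\emph{Case 1: $e\le T/2$, or the entry stub is stale.} Stop at time $e$. We can take
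\[
p_i=\p(A_i,\,r_i\ge nL)+e^{-\kappa T/4}\,\p(A_i).
\]

\emph{Case 2: Case 1 does not occur, and $v_i$ queries a stale stub during $(T/2,e)$.} Stop at time $e$. At this moment no stub of $w$ has been traced back to time $0$. Given an old path, the Mecke formula shows that $w$ samples on average at most $k(T+1)$ stubs during $(T/2,e)$. Each of them is stale with probability at most $e^{-\kappa T/6}$, and this bound holds jointly with the bound for the later stubs of the path. We can take
\[
p_i=k(T+1)e^{-\kappa T/6}\,\p(A_i).
\]

\emph{Case 3: neither of the above.} Stop at time $T/2$. The cluster of $v_i$ is then decisive, and the old path has not yet started. We can take
\[
p_i=\sup_d\p^{i,d}(A_i,\,r_i<nL,\,Z_n>0).
\]

Now sum over $w$ and over $i\le R$. By Lemma~\ref{le:sums} and \eqref{mass},
\[
\p(\sigma_T(o)=-1)\le\Big(\frac18+C(1+T)^2\big(\varrho^{n/2}+e^{-\kappa T/6}\big)+o(1)\Big)x ,
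\]
where $C$ does not depend on $n$. Choose $n$ so that the middle term is at most $\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $x_n=\pi(S_{nT})$, and let $B_n$ be the number of $j<n$ for which $M_{jT}$ is not typical. Put $\lambda=2e^{kT}$. By Propositions~\ref{prop:regular} and~\ref{prop:contract}, the process
\[
X_n=2^n\lambda^{-B_n}x_n ,
\]
stopped when $x_n$ first exceeds $\varepsilon_0$, is a non-negative supermartingale. Hence it stays at most $\varepsilon_0$, except with probability $\E x_0/\varepsilon_0$.

Define $\beta>0$ by $\lambda^\beta=\sqrt2$. The sequence $(M_{jT})_j$ is stationary, so the maximal ergodic inequality gives
\[
\p(B_n>\beta n\text{ for some }n)\le\beta^{-1}\,\p(M_0\notin\cM_N)=o(1).
\]
Outside these two events, $x_n\le2^{-n/2}\varepsilon_0$ up to and including the stopping time, which is therefore infinite. For $n\ge2\log_2\ell$ we get $x_n<1/\ell$, so $S_{nT}$ is empty. Since $\ell=O(N)$, the theorem follows.
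\end{proof}

\subsection{Consensus time from independent opinions}\label{ssec:product}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the {\bf upper bound}. Fix $\delta>0$. By Proposition~\ref{prop:influence} there is a time $t$ with $\theta_t(u)\le\delta\varepsilon_0$. Lemma~\ref{le:coupling}(a), applied with horizon $t$, shows that $\E\,\pi(S_t)\to\theta_t(u)$.

The matching $M_t$ is uniform, so Theorem~\ref{stable} applies from time $t$ onwards. With probability at least $1-\delta-o(1)$, all opinions are $+1$ by time $t+C\log N$, which is at most $(C+1)\log N$ for large $N$. As $\delta$ is arbitrary, the upper bound follows, and the consensus is $+1$.

For the {\bf lower bound}, note that each vertex independently makes no update before time $\frac12\log N$ with probability $N^{-1/2}$. With probability tending to one, both opinions occur among these vertices.
\end{proof}

\end{document}
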